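# Strong convergence and flow rules for the visco-plastic approximation of elastoplastic damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vanishing-viscosity limit of perfect plasticity coupled with damage, when both flow rules carry the same viscosity. Crismale, Lazzaroni and Rossi proved convergence to a Balanced Viscosity solution when the elasticity tensor is a scalar function of damage times a fixed isotropic tensor. We remove this restriction and prove uniform strong convergence of damage and stress. We also answer the questions they left open. The chain-rule inequality holds along all admissible curves, although the corresponding identity can fail. Solutions are characterized by flow rules with a single multiplier. Plastic viscosity is detected in the limit: it can produce a jump that is impossible without it.

## 1. Introduction

Consider the viscous regularization of the elastoplastic damage model of Alessi, Marigo and Vidoli [AMV14]:

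$$
\begin{gathered}
-\operatorname{div}\sigma=f,\qquad \sigma=\mathbb C(z)e,\qquad E(u+w)=e+p,\\
\partial R(\dot z)+\varepsilon\dot z+A_mz+W'(z)\ni-\tfrac12\mathbb C'(z)e:e,\qquad
\partial_\pi H(z,\dot p)+\varepsilon\dot p\ni\sigma_D .
\end{gathered}\tag{1.1}
$$

Here $z$ is the damage variable, $p$ the plastic strain and $w$ the Dirichlet datum.

**Known results.** Crismale and Lazzaroni [CL16] treated the limit $\varepsilon\to0$ with viscosity in $z$ only. Crismale and Rossi [CR21] added vanishing hardening, together with viscosities in $u$ and $p$ that vanish faster than the one in $z$. These two notions of solution coincide after an initial transient [CLR23].

For (1.1) itself, the best result I know is due to Crismale, Lazzaroni and Rossi [CLR24, Theorem 3.8]. They assume that $\mathbb C(z)=V(z)\mathbb C_0$, with $\mathbb C_0$ constant and isotropic and $V'>0$. They prove that reparameterized solutions converge weakly at each parameter value, with convergence of energy and dissipation, to a Balanced Viscosity (BV) solution. The structure of $\mathbb C$ enters through an elliptic estimate from [DDS11]. They leave three problems open [CLR24, Introduction and Remark 3.7]:

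- whether a chain rule holds along admissible curves;
- whether BV solutions have a differential characterization;
- whether these solutions differ from those of [CL16, CLR23].

**New results.**

1. Convergence holds for anisotropic tensors $\mathbb C(x,z)$ that are only measurable in $x$ and nondecreasing in $z$. The pair $(z,e)$ converges uniformly in the norm of $H^m\times L^2$, and the limit is nondegenerate (Theorem 1).
2. The chain-rule inequality holds along every admissible curve (Theorem 2). The energy need not be absolutely continuous along such a curve (Proposition 9).
3. Every BV solution is differentiable a.e. in $H^m\times L^2$ and satisfies the chain rule as an identity (Theorem 3). This gives a differential characterization (Theorem 4).
4. Limits of (1.1) can differ, as functions of physical time, from every solution in the sense of [CL16] (Theorem 5).

I do not prove, and do not need, that $(z,e)$ has finite total length in $H^m\times L^2$.

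**Sources of ideas.** Reparameterization goes back to [EM06]. The use of a chain-rule inequality to obtain the energy balance follows [MRS16]. Choosing partition points from sublevels of the slope is related to [CLR24, Section 5]. The Cauchy argument in Section 4, which replaces elliptic regularity, is modelled on Bruck's proof of strong convergence for gradient flows of even convex functions [Br75]. The cutoff at the Neumann boundary, and the derivation of time regularity from stability and energy balance, follow [DDM06].

## 2. Setting and statements

Write $\mathbb M$ for the symmetric $n\times n$ matrices, $\mathbb M_D$ for the trace-free ones, and $\tau_D$ for the trace-free part of $\tau$. The $L^2$ product is $(\cdot,\cdot)$. The symbol $\|\cdot\|_1$ also denotes the total variation of a measure.

### Hypotheses

**(H1)** $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain satisfying the Kohn–Temam condition. That is, $\partial\Omega$ is the disjoint union of relatively open sets $\Gamma_0\neq\emptyset$ and $\Gamma_1$ and their common relative boundary. The latter is a $C^2$ manifold of dimension $n-2$ near which $\partial\Omega$ is $C^2$. The case $\Gamma_0=\partial\Omega$ is allowed. Put
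$$H^1_{\Gamma_0}=\{v\in H^1(\Omega;\mathbb R^n):v=0\text{ on }\Gamma_0\},\qquad M_b=M_b(\Omega\cup\Gamma_0;\mathbb M_D).$$

**(H2)** $\mathbb C(x,z)$ is a symmetric operator on $\mathbb M$. It is measurable in $x$, uniformly positive definite, and bounded in $C^{1,1}([0,1])$ uniformly in $x$. Moreover $\mathbb C':=\partial_z\mathbb C\ge0$.

**(H3)** $Z=H^m(\Omega)$ with $m>n/2$. The bilinear form $a$ of $A_m$ is symmetric and nonnegative, and $a(\zeta,\zeta)+\|\zeta\|_2^2$ is equivalent to $\|\zeta\|_Z^2$. The function $W\in C^2((0,1])$ is nonnegative. Set $\Phi(z)=\frac12a(z,z)+\int_\Omega W(z)$. On each sublevel of $\Phi$ in $\{0<z\le1\}$, $\min z$ is bounded away from zero.

The last property is the one that [CLR24, Proposition 2.5] draws from the blow-up of $W$ at $0$. We assume it directly, and use it only to turn energy bounds into lower bounds on $z$. It holds, for example, if $Z\subset C^{0,\gamma}$ and $W(z)\ge cz^{-n/\gamma}$ near $0$.

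**(H4)** The sets $K(z)\subset\mathbb M_D$, $z\in[0,1]$, are compact and convex, contain a fixed ball about $0$, and are Lipschitz in $z$ for the Hausdorff distance. Their support functions are $H(z,\cdot)$.

**(H5)** A *load* is a pair $G=(f,g)\in L^n(\Omega;\mathbb R^n)\times L^\infty(\Gamma_1;\mathbb R^n)$. It acts on $BD(\Omega)$ by $\langle G,v\rangle=\int_\Omega f\cdot v+\int_{\Gamma_1}g\cdot v$. A field $\tau\in L^2(\Omega;\mathbb M)$ *balances* $G$ if $(\tau,Ev)=\langle G,v\rangle$ for all $v\in H^1_{\Gamma_0}$.

The data $\Lambda=(w,F)$ are $W^{1,1}$ on $[0,T]$, with $w(t)\in H^1(\Omega;\mathbb R^n)$ and $F(t)$ a load. There are $\alpha>0$ and $\rho\in W^{1,1}(0,T;L^2)$, with $\rho_D\in W^{1,1}(0,T;L^\infty)$, such that $\rho(t)$ balances $F(t)$ and
$$\rho_D(t,x):\pi\le H(z,\pi)-\alpha|\pi|\qquad\text{for all }t,z,\pi\text{ and a.e. }x.\tag{2.1}$$

Fix $\kappa>0$. Set $\mathcal R(\zeta)=\kappa\|\zeta\|_1$ if $\zeta\le0$, and $\mathcal R(\zeta)=+\infty$ otherwise. Its subdifferential is taken in $Z^*$. Let
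$$\mathcal H(z,\pi)=\int H\Big(z,\frac{d\pi}{d|\pi|}\Big)d|\pi|,\qquad \mathcal K_z=\{\tau\in L^2(\Omega;\mathbb M_D):\tau\in K(z)\text{ a.e.}\}.$$

### Standard facts

Let $\mathcal A$ be the space of triples $(v,\eta,\pi)\in BD\times L^2\times M_b$ with $Ev=\eta+\pi$ in $\Omega$ and $\pi=-v\odot\nu\,\mathscr H^{n-1}$ on $\Gamma_0$.

**(S1)** [Te85; DDM06, Section 2] The space $\mathcal A$ is sequentially weakly\* closed, and $\|v\|_{BD}\le C(\|\eta\|_2+\|\pi\|_1)$ on it. If $\pi\in L^2(\Omega)$, then $v\in H^1_{\Gamma_0}$ and $\|v\|_{H^1}\le C(\|\eta\|_2+\|\pi\|_2)$. The space $BD$ embeds continuously in $L^{n/(n-1)}$ and compactly in $L^1$, and has a bounded trace in $L^1(\partial\Omega)$.

**(S2)** [KT83; FG12, Section 6 and Proposition 3.9; see also CLR24, Section 3.2] Suppose $\tau$ balances a load $G$ and $\tau_D\in L^\infty$. Then $\tau\in L^n$. For $(v,\eta,\pi)\in\mathcal A$, the formula
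$$[\tau:\pi](\varphi)=\langle G,\varphi v\rangle-\int_\Omega\varphi\,\tau:\eta-\int_\Omega\tau:(v\odot\nabla\varphi),\qquad\varphi\in C^1(\mathbb R^n),$$
defines a measure with $|[\tau:\pi]|\le\|\tau_D\|_\infty|\pi|$. If $z$ is continuous and $\tau_D\in\mathcal K_z$, then $[\tau:\pi](1)\le\mathcal H(z,\pi)$.

By the closed graph theorem, (S2) gives $\rho\in W^{1,1}(0,T;L^n)$.

**(S3)** [DDM06, Theorem 7.1] Let $p$ be absolutely continuous (AC) with values in $M_b$. At a.e. $s$, its difference quotients converge weakly\* to some $p'(s)$, and their norms converge to $\|p'(s)\|_1$. The curve $p$ is the weak\* primitive of $p'$.

### States

A *state* is a quadruple $X=(t,u,z,p)$ with $t\in[0,T]$, $z\in Z$, $0<z\le1$ on $\overline\Omega$, and $(u,\eta,p)\in\mathcal A$ for some $\eta$, such that
$$\sigma=\mathbb C(z)e,\qquad e=\eta+Ew(t),$$
balances $F(t)$. Write $y=(z,p)$. A set of states is *bounded* if $\|e\|_2+\|z\|_Z+\|1/z\|_\infty+\|p\|_1$ is bounded on it. Define
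$$\mathcal Q=\tfrac12(\sigma,e),\qquad\mathcal I=\mathcal Q+\Phi(z),\qquad\mathcal E=\mathcal I-\langle F(t),u+w(t)\rangle .$$
The damage force $\xi\in Z^*$ and the power functional $\Pi$ are
$$\langle\xi,\zeta\rangle=-a(z,\zeta)-\int_\Omega\big(W'(z)+\tfrac12\mathbb C'(z)e:e\big)\zeta,$$
$$\Pi[\hat w,\hat F]=(\sigma,E\hat w)-\langle F(t),\hat w\rangle-\langle\hat F,u+w(t)\rangle .$$
The distance from stability, denoted $\mathcal D^*$ in [CLR24], is
$$\mathcal D(X)=\min\big\{\|\theta\|_2:\ \theta=(\theta_z,\theta_p)\in L^2\times L^2,\ \xi-\theta_z\in\partial\mathcal R(0),\ \sigma_D-\theta_p\in\mathcal K_z\big\},$$
with $\min\emptyset=\infty$. When $\mathcal D<\infty$, $\theta$ denotes the minimizer.

For $(v,\hat\eta,\pi)\in\mathcal A$ put $\langle\sigma|\pi\rangle=\langle F(t),v\rangle-(\sigma,\hat\eta)$. By (S1) and equilibrium, this depends only on $\pi$, and it equals $(\sigma_D,\pi)$ if $\pi\in L^2$. When $\sigma_D$ is bounded, it is the usual stress–strain duality.

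### Paths

A *path* is a bounded family of states $X(s)$, $s\in[0,S]$, with the following properties.

**(P1)** The function $t$ is AC and nondecreasing, $z$ is AC in $L^1$ and nonincreasing, and $p$ is AC in $M_b$.

By Lemma 6 below, $A=\{s:\mathcal D(s)>0\}$ is then relatively open. Let $B=[0,S]\setminus A$.

**(P2)** For each $[s_1,s_2]\subset A$, the curve $y-y(s_1)$ is AC in $L^2\times L^2$ on $[s_1,s_2]$. With $N=\|y'\|_2$ on $A$, we have $\int_A\mathcal DN<\infty$. Moreover $t'=0$ a.e. on $\{\mathcal D=\infty\}$.

We use the convention $\infty\cdot0=0$ and set $\mathcal DN=0$ on $B$. Put $\|z'\|_1=-\frac d{ds}\int_\Omega z$, $\mathcal R(z')=\kappa\|z'\|_1$, $\Lambda'=\dot\Lambda(t)t'$, and
$$\mathcal M=\mathcal R(z')+\mathcal H(z,p')+\mathcal DN,\qquad P=\Pi[\Lambda']=\partial_t\mathcal E\,t'.$$
An *admissible curve* is a path with $t'=0$ a.e. on $A$. A *BV solution* is an admissible curve such that
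$$\mathcal E(s)+\int_0^s\mathcal M=\mathcal E(0)+\int_0^sP\qquad\text{for all }s.\tag{2.2}$$

These are the notions of [CLR24, Definitions 3.5 and 3.6] for curves with bounded energy, finite dissipation and equilibrium at every $s$. Along such curves $\mathcal M$ is their contact potential $\mathcal M_0$. The $L^2$ regularity on $A$ is stated for increments, because $p$ may acquire a singular part before a jump begins.

Fix a state $X_0$ with $t=0$ and $p_0\in L^2$. A *viscous solution* is a path on $[0,T]$ starting at $X_0$, with $t(s)=s$ and $y\in H^1(0,T;L^2\times L^2)$, such that
$$\mathcal E(T)+\int_0^T\Big(\mathcal R(\dot z)+\mathcal H(z,\dot p)+\frac\varepsilon2\|\dot y\|_2^2+\frac{\mathcal D^2}{2\varepsilon}\Big)\le\mathcal E(0)+\int_0^TP.\tag{2.3}$$
This is the energy-dissipation formulation of (1.1). It includes the solutions considered in [CLR24]. The *arclength* of a viscous solution is $\int_0^t(1+\|\dot z\|_1+\|\dot p\|_1+\mathcal D\|\dot y\|_2)$.

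### Results

Hypotheses (H1)–(H5) are assumed throughout.

**Theorem 1 (strong convergence).** *Viscous solutions exist for every $\varepsilon>0$. Take any viscous solutions with $\varepsilon_k\to0$. Along a subsequence their total arclengths $S_k$ converge to some $S<\infty$. Let $X_k$ be their reparameterizations on $[0,S]$ proportional to arclength. Along a further subsequence there is a BV solution $X$, with $X(0)=X_0$ and $t(S)=T$, such that:*

*(a) $t_k\to t$ uniformly, and $(u_k(s),p_k(s))\rightharpoonup^*(u(s),p(s))$ in $BD\times M_b$ for all $s$. The functions $t,z,p$ are $1$-Lipschitz in $\mathbb R,L^1,M_b$, and $\mathcal DN\le1$ a.e.*

*(b) $\displaystyle\sup_{s\in[0,S]}\big(\|z_k(s)-z(s)\|_Z+\|e_k(s)-e(s)\|_2+\|\sigma_k(s)-\sigma(s)\|_2\big)\to0$.*

*(c) $\mathcal E_k(s)\to\mathcal E(s)$ and $\int_0^s\mathcal M_k\to\int_0^s\mathcal M$, uniformly in $s$.*

*(d) $t'+C\mathcal M\ge1$ a.e. In particular $(t',z',p')\ne0$ a.e.*

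**Theorem 2 (chain-rule inequality).** *Along every path,*
$$\mathcal E(r)+\int_s^r\mathcal M\ge\mathcal E(s)+\int_s^rP\qquad\text{for all }s\le r.$$
*Consequently, "$\le$" in (2.2) at $s=S$ implies (2.2) for all $s$.*

Along a path, put $L=\|z'\|_1+\|p'\|_1+\|\Lambda'\|$ and $\ell(s,r)=\int_s^rL$.

**Theorem 3 (regularity).** *Every BV solution has the following properties.*

*(a) $(u,z,e)$ is continuous in the norm of $BD\times Z\times L^2$.*

*(b) $\mathcal D(r)\le\mathcal D(s)+C\ell(s,r)$ for $s\le r$. In particular, $\mathcal D$ can be infinite only on an initial interval, on which $X$ is constant.*

*(c) $(z,e)$ is AC in $Z\times L^2$ on each compact interval contained in $\{0<\mathcal D<\infty\}$. The increments of $u$ are AC in $H^1_{\Gamma_0}$ there.*

*(d) $(z,e)$ is differentiable in $Z\times L^2$ at a.e. $s\in[0,S]$, and*
$$\mathcal E'=P-\langle\xi,z'\rangle-\langle\sigma|p'\rangle\quad\text{a.e.}\tag{2.4}$$

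**Theorem 4 (differential characterization).** *An admissible curve is a BV solution if and only if both of the following hold.*

*(i) $\mathcal E$ is AC along the curve, and $(z,e)$ is differentiable a.e. in $Z\times L^2$.*

*(ii) For a.e. $s$ with $(t',z',p')\neq0$ there is $\lambda\in[0,\infty)$ such that $\lambda t'=0$,*
$$\xi\in\partial\mathcal R(z')+\lambda z'\quad\text{in }Z^*,$$
*and*
$$\begin{cases}\sigma_D\in\mathcal K_z\ \text{ and }\ \langle\sigma|p'\rangle=\mathcal H(z,p')&\text{if }\lambda=0,\\[2pt]
p'\in L^2\ \text{ and }\ \sigma_D\in\partial_\pi H(z,p')+\lambda p'\ \text{ a.e. in }\Omega&\text{if }\lambda>0.\end{cases}\tag{2.5}$$
*One can take $\lambda=0$ on $B$ and $\lambda=\mathcal D/N$ on $A$.*

The first line of (2.5) is Hill's principle of maximum plastic work, the flow rule of perfect plasticity.

A *plastically inviscid transition* is a curve of states at a fixed time $t$ such that:

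- $(z,e,p)$ is AC in $Z\times L^2\times M_b$;
- $z$ and $\mathcal E$ are nonincreasing;
- $\sigma_D\in\mathcal K_z$ everywhere, and $\langle\sigma|p'\rangle=\mathcal H(z,p')$ a.e.

The solutions of [CL16, Section 5] are Lipschitz in these spaces and satisfy the stress constraint, Hill's principle and an energy balance. Their jumps are therefore transitions of this kind.

**Theorem 5 (plastic viscosity survives).** *There are data satisfying (H1)–(H5) and the hypotheses of [CLR24], with $\mathcal D(X_0)=0$, for which a limit in Theorem 1 jumps at $t=1$ from $X^-$ to $X^+$ and has these properties:*

*(a) $\sigma_D\notin\mathcal K_z$ on a nontrivial interval of the jump;*

*(b) no plastically inviscid transition joins $X^-$ to $X^+$.*

*Hence no solution in the sense of [CL16] agrees with this limit for a.e. physical time.*

## 3. Estimates on states

Weak convergence of states means convergence of $t$ and weak(\*) convergence of $(u,z,e,p)$ in $BD\times Z\times L^2\times M_b$. It implies uniform convergence of $z$ on $\overline\Omega$. For two states $X_1,X_2$, the symbol $\Delta$ denotes the value at $X_2$ minus the value at $X_1$. Put
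$$d^2=\|\Delta e\|_2^2+\|\Delta z\|_Z^2,\qquad\delta=\|\Delta z\|_1+\|\Delta p\|_1+\|\Delta\Lambda\|.$$

**Lemma 6.** *A state is determined by $(t,z,p)$. Let $X_k$ be bounded, with $t_k\to t$, $z_k\to z$ in $L^1$ and $p_k\rightharpoonup^*p$. Then $X_k$ converges weakly to a state $X$, and*
$$\mathcal D(X)\le\liminf\mathcal D(X_k),\qquad\mathcal I(X)\le\liminf\mathcal I(X_k).$$
*Moreover $\mathcal I(X_k)\to\mathcal I(X)$ if and only if $d(X_k,X)\to0$.*

*Proof.* If two states share $(t,z,p)$, then $\Delta u\in H^1_{\Gamma_0}$ by (S1). Testing equilibrium with $\Delta u$ gives $\Delta u=0$. Every weak limit point of $X_k$ is a state, so the whole sequence converges. The claims about $\mathcal I$ follow from
$$\mathcal I(X_k)-\mathcal I(X)=\tfrac12\big(\mathbb C(z)(e_k-e),e_k-e\big)+\tfrac12a(z_k-z,z_k-z)+o(1).$$

For $\mathcal D$, we may pass to a subsequence realizing the lower limit and assume $\theta_k\rightharpoonup\bar\theta$ in $L^2$. Since $\mathbb C'\ge0$, every $\zeta\in Z$ with $\zeta\le0$ satisfies
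$$\langle\xi,\zeta\rangle\le\liminf\langle\xi_k,\zeta\rangle\le\mathcal R(\zeta)+(\bar\theta_z,\zeta).$$
By (H4), the distance of $(\sigma_k)_D-(\theta_k)_p$ from the closed convex set $\mathcal K_z$ tends to zero. Hence $\sigma_D-\bar\theta_p\in\mathcal K_z$, and $\mathcal D(X)\le\|\bar\theta\|_2$. ∎

Traces are not weakly\* continuous in $BD$, so the traction term needs a separate argument. Fix a decreasing sequence $\chi_j\in C^1(\mathbb R^n;[0,1])$, with $\chi_j=1$ on $\overline\Gamma_1$ and $\chi_j=0$ at distance at least $1/j$ from $\overline\Gamma_1$. Take $\chi_j=0$ if $\Gamma_1=\emptyset$. Then $\chi_j\downarrow0$ on $\Omega\cup\Gamma_0$.

**Lemma 7.** *Suppose $(v_k,\eta_k,\pi_k)\rightharpoonup^*(v,\eta,\pi)$ in $\mathcal A$ and $\lim_j\limsup_k\int\chi_j\,d|\pi_k|=0$. Then $\langle G,v_k\rangle\to\langle G,v\rangle$ for every load $G$. The second hypothesis holds whenever $\|\pi_k\|_1\to\|\pi\|_1$.*

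*Proof.* The volume term converges by (S1). The trace inequality for $\chi_j(v_k-v)$ gives
$$\|v_k-v\|_{L^1(\Gamma_1)}\le C\|\chi_j\|_{L^2(\Omega)}+C\int\chi_j\,d(|\pi_k|+|\pi|)+C_j\|v_k-v\|_1 .$$
Let $k\to\infty$ and then $j\to\infty$. The last claim follows from the lower semicontinuity of $\pi\mapsto\int(1-\chi_j)\,d|\pi|$. ∎

Consequently every path is weakly continuous, its load term is continuous, and $\mathcal D$ and $\mathcal E$ are lower semicontinuous along it.

**Lemma 8.** *On a bounded set of states, the following hold with uniform constants $c,C>0$. First,*
$$\Delta\mathcal E=-\langle\xi_1,\Delta z\rangle-\langle\sigma_1|\Delta p\rangle+\Pi_1[\Delta\Lambda]+\mathrm{Rem},\qquad cd^2-C\delta^2\le\mathrm{Rem}\le C(d^2+\delta^2),\tag{3.1}$$
*and $\|\Delta\Pi\|\le C(d+\delta)$. Second, if $\mathcal D<\infty$, then for all $\zeta\in Z$,*
$$\langle\xi,\zeta\rangle\le\mathcal R(\zeta)+(\theta_z,\zeta),\qquad|\langle\xi,\zeta\rangle|\le C(1+\mathcal D)\|\zeta\|_\infty.\tag{3.2}$$
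*Third, if $\mathcal D<\infty$, $(v,\hat\eta,\pi)\in\mathcal A$, and either $\pi\in L^2$ or $\mathcal D=0$, then*
$$\langle\sigma|\pi\rangle\le\mathcal H(z,\pi)+(\theta_p,\pi).\tag{3.3}$$
*Terms containing $\theta$ are read as zero when $\mathcal D=0$.*

*Proof.* Direct expansion gives (3.1) with
$$\begin{aligned}\mathrm{Rem}={}&\tfrac12(\mathbb C(z_2)\Delta e,\Delta e)+\tfrac12a(\Delta z,\Delta z)+((\Delta\mathbb C)e_1,\Delta e)+\tfrac12\big((\Delta\mathbb C-\mathbb C'(z_1)\Delta z)e_1,e_1\big)\\&+\int_\Omega\big(\Delta W-W'(z_1)\Delta z\big)-\langle\Delta F,\Delta u+\Delta w\rangle .\end{aligned}$$
The sum of the first two terms lies between $cd^2-C\|\Delta z\|_\infty^2$ and $Cd^2$. By (S1), $\|\Delta u\|_{BD}\le C(d+\delta)$. This gives the bound on $\Delta\Pi$. It also bounds the last four terms in absolute value by
$$C\big(\|\Delta z\|_\infty d+\|\Delta z\|_\infty^2+\delta d+\delta^2\big).$$
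The estimate for $\mathrm{Rem}$ now follows from Young's inequality and Ehrling's inequality $\|\zeta\|_\infty\le\vartheta\|\zeta\|_Z+C_\vartheta\|\zeta\|_1$.

The first inequality in (3.2) holds by the definition of $\theta_z$. Apply it to $\pm\zeta-\|\zeta\|_\infty\le0$ and use $|\langle\xi,1\rangle|\le C$ to obtain the second. Finally, (3.3) holds pointwise if $\pi\in L^2$, and follows from (S2) if $\mathcal D=0$. ∎

We record two consequences along a path. Take $X_1=X(s)$ and $X_2=X(r)$ with $s<r$, so that $\delta\le\ell=\ell(s,r)$. Suppose that $\mathcal D(s)=0$, or that $\mathcal D(s)<\infty$ and $\Delta p\in L^2$. Then Lemma 8 gives
$$\Delta\mathcal E\ge-\mathcal R(\Delta z)-\mathcal H(z(s),\Delta p)-(\theta(s),\Delta y)+\Pi(s)[\Delta\Lambda]+cd^2-C\ell^2.\tag{3.4}$$
For arbitrary $s<r$, Jensen's inequality, (H4) and the monotonicity of $z$ give
$$\mathcal H(z(s),\Delta p)\le\int_s^r\mathcal H(z,p')+C\|\Delta z\|_\infty\int_s^r\|p'\|_1.\tag{3.5}$$

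## 4. Proof of Theorem 2

Set
$$\Psi(s)=\mathcal E(s)+C_1\ell(0,s)+2\int_0^s\mathcal DN .$$
We first show that $\Psi$ is nondecreasing when $C_1$ is large. Differentiation then gives the sharp inequality.

**Step 1: a one-step estimate.** For $C_1$ large and $s<r$,
$$\mathcal D(s)<\infty\ \text{ and }\ \mathcal D\ge\tfrac12\mathcal D(s)\text{ on }(s,r)\quad\Longrightarrow\quad\Psi(s)\le\Psi(r).\tag{4.1}$$
If $\mathcal D(s)=0$, this is immediate from (3.4). Otherwise $(s,r)\subset A$ and $\int_s^rN<\infty$. Then $\Delta y\in L^2$ and
$$|(\theta(s),\Delta y)|\le\mathcal D(s)\int_s^rN\le2\int_s^r\mathcal DN.$$
The remaining terms in (3.4) are at least $-C\ell(s,r)$, which proves (4.1).

Also, if $\mathcal D=\infty$ on $(s,r)$, then $X$ is constant on $[s,r]$, by (P2) and Lemma 6.

**Step 2: dyadic descent.** Fix $s<r$, and let $s_*$ be the first minimum point of $\mathcal D$ on $[s,r]$. By the last remark we may assume $\mathcal D(s_*)<\infty$. Then (4.1) gives $\Psi(s_*)\le\Psi(r)$. It remains to prove $\Psi(s)\le\Psi(s_*)$.

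For integers $j$ with $2^j\ge\mathcal D(s_*)$, define
$$s_j=\min\{\tau\in[s,s_*]:\mathcal D(\tau)\le2^j\}.$$
Then $s_{j+1}\le s_j$, and $\mathcal D>2^j$ on $[s,s_j)$. By (4.1), $\Psi(s_{j+1})\le\Psi(s_j)$.

As $j\to+\infty$, the points $s_j$ decrease to some $s_\infty$, and $\mathcal D=\infty$ on $[s,s_\infty)$. Lower semicontinuity of $\Psi$ therefore gives
$$\Psi(s)=\Psi(s_\infty)\le\Psi(s_j)\qquad\text{for all such }j.\tag{4.2}$$
If $\mathcal D(s_*)>0$, take the least $j$ with $2^j\ge\mathcal D(s_*)$. Then (4.1) applies on $[s_j,s_*]$, and we are done.

**Step 3: arrival at a stable state.** Suppose $\mathcal D(s_*)=0$. Since $s_*$ is the first zero of $\mathcal D$ in $[s,r]$, we have $s_j\uparrow s_*$ as $j\to-\infty$. By (4.2) we may assume $s_j<s_*$ for all $j$. The sequence $\Psi(s_j)$ is monotone and bounded, so $\mathcal E(s_j)$ converges.

Let $j<i\le0$, so that $s_i\le s_j$. Apply (3.1) backward in time, with $X_1=X(s_j)$ and $X_2=X(s_i)$. We have $[s_i,s_j]\subset A$, $\mathcal D(s_j)\le1$, and $\mathcal D(s_j)\le\mathcal D$ on $[s_i,s_j]$. The second inequality in (3.2), together with (3.3), gives
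$$c\,d(X(s_i),X(s_j))^2\le\mathcal E(s_i)-\mathcal E(s_j)+C\|z(s_i)-z(s_j)\|_\infty+C\ell(s_i,s_j)+\int_{s_i}^{s_j}\mathcal DN .$$
The right side tends to zero as $i,j\to-\infty$. Thus $(z,e)(s_j)$ is a Cauchy sequence in $Z\times L^2$. By weak continuity its limit is $(z,e)(s_*)$. Hence $\Psi(s_j)\to\Psi(s_*)$, and (4.2) gives $\Psi(s)\le\Psi(s_*)$.

**Step 4: the sharp inequality.** We have shown that $\mathcal E$ is the sum of a nondecreasing function and an AC function. It is therefore differentiable a.e., and $\mathcal E(r)-\mathcal E(s)\ge\int_s^r\mathcal E'$.

At a.e. $s$ with $\mathcal D(s)<\infty$, insert (3.5) into (3.4), divide by $r-s$, and let $r\downarrow s$. Since $\|\Delta z\|_\infty\to0$, we obtain $\mathcal E'\ge P-\mathcal M$.

At a.e. $s$ with $\mathcal D(s)=\infty$, we have $N=t'=0$, so $L=P=\mathcal M=0$. There $\mathcal E'=\Psi'\ge0=P-\mathcal M$. Integration completes the proof. ∎

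## 5. Proof of Theorem 1

Existence of viscous solutions is proved in Section 8.

**Step 1: uniform bounds.** Comparing (2.3) with Theorem 2 shows that a viscous solution satisfies $\mathcal D=\varepsilon\|\dot y\|_2$ a.e., and that it satisfies (2.2).

Along any path, (2.2) is equivalent to
$$\mathcal I(s)+\int_0^s\mathcal M=\mathcal I(0)+\int_0^s(\sigma,Ew')+\mathcal L(s),\qquad\mathcal L(s):=\langle F,u\rangle\Big|_0^s-\int_0^s\langle F',u\rangle .\tag{5.1}$$
Here the data are composed with $t$. For $\chi\in C^1(\mathbb R^n;[0,1])$ with $\chi=1$ on $\overline\Gamma_1$, put
$$J_\chi(\tau)=\int_\Omega\big((\chi-1)\operatorname{div}\tau\cdot u+\chi\,\tau:\eta+\tau:(u\odot\nabla\chi)\big),\qquad\mathcal L^\chi(s)=J_\chi(\rho)\Big|_0^s-\int_0^sJ_\chi(\rho').$$
By the definition in (S2),
$$\langle F,u\rangle=J_\chi(\rho)+[\rho:p](\chi),\qquad\langle F',u\rangle=J_\chi(\rho')+[\rho':p](\chi).\tag{5.2}$$
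When $p\in L^2$, we have $[\rho:p](\chi)=\int\chi\rho_D:p$. For viscous solutions the product rule therefore gives
$$\mathcal L(s)=\mathcal L^\chi(s)+\int_0^s\!\!\int_\Omega\chi\,\rho_D:p'.\tag{5.3}$$
Taking $\chi\equiv1$ and using (2.1), we get
$$\mathcal I(s)+\int_0^s\big(\mathcal R(z')+\alpha\|p'\|_1+\mathcal DN\big)\le C\big(1+\sup\|e\|_2\big).$$
So all viscous solutions lie in one bounded set of states, and $T\le S_k\le C$.

**Step 2: compactness.** After reparameterization,
$$t_k'+\|z_k'\|_1+\|p_k'\|_1+\mathcal D_kN_k=S_k/S\to1.\tag{5.4}$$
By the Arzelà–Ascoli theorem and Lemma 6, along a subsequence there is a bounded family $X$ satisfying (P1), with $t,z,p$ $1$-Lipschitz, such that
$$s_k\to s\quad\Longrightarrow\quad X_k(s_k)\rightharpoonup X(s)\ \text{ and }\ \mathcal D(s)\le\liminf\mathcal D_k(s_k).\tag{5.5}$$
By a diagonal argument we may also assume that, weakly\* in $L^\infty(0,S)$,
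$$\mathcal D_kN_k\rightharpoonup\mathsf v,\qquad\mathcal H(z_k,p_k')\rightharpoonup\mathsf h,\qquad\int_\Omega\chi_jH(z_k,p_k')\rightharpoonup\mathsf h_j\quad\text{for each }j.$$
The functions $\mathsf h_j$ decrease to some $\mathsf h_\infty\ge0$, which measures the dissipation lost at the Neumann boundary. Also $t_k'\rightharpoonup t'$ and $\mathcal R(z_k')\rightharpoonup\mathcal R(z')$.

**Step 3: lower bounds.** Let $[s,r]\subset A$ and $0<\mu<\min_{[s,r]}\mathcal D$. By (5.5), $\mathcal D_k\ge\mu$ on $[s,r]$ for large $k$. Hence
$$\mu\|y(r)-y(s)\|_2\le\int_s^r\mathsf v,\qquad\mu^2\big(t_k(r)-t_k(s)\big)\le\int_s^r\mathcal D_k^2t_k'=\varepsilon_k\int_s^r\mathcal D_kN_k\to0 .$$
So on $A$ the increments of $y$ are locally Lipschitz in $L^2$, and $t'=0$. Shrinking $[s,r]$ and using the lower semicontinuity of $\mathcal D$ gives $\mathcal DN\le\mathsf v\le1$ a.e. Thus $X$ is admissible and (a) holds.

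Inequality (3.5) also holds with the weight $1-\chi_j$ inside $\mathcal H$. Apply it to $X_k$ and let $k\to\infty$. Then divide by $r-s$ and let $r\downarrow s$. Reshetnyak's lower semicontinuity theorem, used in both limits, gives
$$\mathsf h-\mathsf h_j\ge\int(1-\chi_j)H\Big(z,\frac{dp'}{d|p'|}\Big)d|p'|\quad\text{a.e.}$$
Hence $\mathsf h-\mathsf h_\infty\ge\mathcal H(z,p')$ a.e.

**Step 4: the energy balance.** We use the following observation. Let $\mathbb X$ be a Banach space and $\phi\in L^1(0,T;\mathbb X)$. Let $b_k:[0,S]\to\mathbb X^*$ be uniformly bounded and weakly\* measurable, with $b_k(s)\rightharpoonup^*b(s)$ for every $s$. Then
$$\int_0^s\langle b_k,\phi(t_k)\rangle t_k'\to\int_0^s\langle b,\phi(t)\rangle t'\quad\text{uniformly in }s.\tag{5.6}$$
For continuous $\phi$, this follows from dominated convergence and $t_k'\rightharpoonup^*t'$. The general case follows by density, since the integrals are bounded by $C\|\phi\|_{L^1}$ after a change of variables.

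By (2.1) there is $\beta\in(0,1)$ with $\rho_D:\pi\le(1-\beta)H(z,\pi)$. Insert this and (5.3), with $\chi=\chi_j$, into (5.1) for $X_k$. Since $\rho$ and $\operatorname{div}\rho$ belong to $W^{1,1}(0,T;L^n)$, (S1) and (5.6) allow us to let $k\to\infty$. We obtain
$$\mathcal I(S)+\int_0^S\big(\mathcal R(z')+\mathsf h-(1-\beta)\mathsf h_j+\mathsf v\big)\le\mathcal I(0)+\int_0^S(\sigma,Ew')+\mathcal L^{\chi_j}(S).$$
By (5.2), (S2) and dominated convergence, $\mathcal L^{\chi_j}(S)\to\mathcal L(S)$ as $j\to\infty$. Thus
$$\mathcal E(S)+\int_0^S\big(\mathcal R(z')+(\mathsf h-\mathsf h_\infty)+\mathsf v+\beta\mathsf h_\infty\big)\le\mathcal E(0)+\int_0^SP.$$
Step 3 and Theorem 2 now show that $X$ is a BV solution and that
$$\mathsf h_\infty=0,\qquad\mathsf h=\mathcal H(z,p'),\qquad\mathsf v=\mathcal DN .$$
In particular $\mathcal M_k\rightharpoonup^*\mathcal M$ in $L^\infty$. By (5.4), $t_k'+C\mathcal M_k\ge S_k/S$, and (d) follows.

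**Step 5: strong convergence.** Since $\mathsf h_\infty=0$,
$$\limsup_k\,\sup_s\int_\Omega\chi_j|p_k(s)|\le\int_\Omega\chi_j|p_0|+C\int_0^S\mathsf h_j\to0\qquad(j\to\infty).$$
So Lemma 7 applies to $X_k(s_k)$ whenever $s_k\to s$. It gives convergence of the load terms. Together with (5.6), it also gives $\int_0^{s_k}P_k\to\int_0^sP$.

The energy balances then imply $\mathcal E_k(s_k)\to\mathcal E(s)$, and hence $\mathcal I_k(s_k)\to\mathcal I(s)$. By Lemma 6, $d(X_k(s_k),X(s))\to0$. Convergence along every sequence $s_k\to s$ in a compact interval implies uniform convergence. This proves (b) and (c). ∎

## 6. Regularity and flow rules

### Proof of Theorem 3

**(a)** By (2.2) and Lemma 7, $\mathcal I$ is continuous along the solution. Apply Lemma 6 and (S1).

The other parts rest on the estimate
$$c\,d(X(s),X(r))^2+\int_s^r\mathcal DN\le\mathcal D(s)\int_s^rN+C\ell(s,r)^2.\tag{6.1}$$
It holds for $s<r$ in two cases. The first is $\mathcal D(s)=0$, where the first term on the right is read as zero. The second is $\mathcal D(s)<\infty$ and $[s,r]\subset A$.

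To prove it, combine (2.2), (3.4), (3.5) and the bound on $\Delta\Pi$. Writing $d(\tau)=d(X(s),X(\tau))$, we get
$$c\,d(r)^2+\int_s^r\mathcal DN\le(\theta(s),\Delta y)+C\ell^2+C\,d(r)\,\ell+C\int_s^rd(\tau)\|\Lambda'(\tau)\|\,d\tau .$$
In the second case $\Lambda'=0$, and Young's inequality gives (6.1). In the first case, the inequality holds for every right endpoint in $(s,r]$. Taking the supremum gives $\sup_{[s,r]}d\le C\ell(s,r)$, and (6.1) follows.

Note also that $L\le C_0N$ on $A$, with $C_0$ depending only on $|\Omega|$.

**(b)** Let $C_2=2CC_0$, with $C$ from (6.1). Assume $\mathcal D(s)<\infty$. Let $s_1$ be the largest $\tau\in[s,r]$ with $\mathcal D(\tau)\le\mathcal D(s)+C_2\ell(s,\tau)$. It exists by lower semicontinuity. Suppose $s_1<r$. Then
$$\mathcal D(\tau)>\mathcal D(s_1)+C_2\ell(s_1,\tau)\qquad\text{for }\tau\in(s_1,r].\tag{6.2}$$
In particular $(s_1,r]\subset A$. The function $N$ does not vanish a.e. there, since $X(r)\ne X(s_1)$. Estimate (6.1) applies on $[s_1,r]$, and $\ell(s_1,r)^2=2\int_{s_1}^r\ell(s_1,\tau)L(\tau)\,d\tau$. Hence
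$$\int_{s_1}^r\mathcal DN\le\int_{s_1}^r\big(\mathcal D(s_1)+C_2\ell(s_1,\tau)\big)N(\tau)\,d\tau .$$
The left side is finite, so this contradicts (6.2).

**(c)** Let $[s_1,s_2]\subset\{0<\mathcal D<\infty\}$. By (b), $\mathcal D$ is bounded there. Put $\varsigma(s)=\int_{s_1}^sN$ and $\bar\varsigma=\varsigma(s_2)$. The state is constant on level sets of $\varsigma$, so $X=\tilde X\circ\varsigma$ with $\tilde X$ continuous. By (6.1),
$$c\,d\big(\tilde X(\tau),\tilde X(\tau+h)\big)^2\le\int_0^h\big(\tilde{\mathcal D}(\tau)-\tilde{\mathcal D}(\tau+h')\big)dh'+Ch^2 .$$
Integrate over $\tau\in(0,\bar\varsigma-h)$. The integral of $\tilde{\mathcal D}(\tau)-\tilde{\mathcal D}(\tau+h')$ is at most $h'\sup\tilde{\mathcal D}$, so the right side integrates to $O(h^2)$.

The difference-quotient criterion gives $(\tilde z,\tilde e)\in H^1(0,\bar\varsigma;Z\times L^2)$. Composition with the monotone AC function $\varsigma$ preserves absolute continuity. The claim for $u$ follows from (S1).

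**(d)** By (b) and (c), $U=(z,e)$ is differentiable a.e. on $A$. By (6.1),
$$\|U(r)-U(s)\|\le C\ell(s,r)\qquad\text{for }s\in B,\ r\ge s.\tag{6.3}$$
Assume $B\neq\emptyset$. Let $\bar U$ equal $U$ on $B$ and be affine on each component of $[\min B,\max B]\setminus B$. Its increments are bounded by $C\int\bar L$, where $\bar L$ is obtained by averaging $L$ on each such component. Thus $\bar U$ is AC with values in a Hilbert space, and so is differentiable a.e.

Let $s$ be a density point of $B$ at which $\bar U$ and $\ell(0,\cdot)$ are differentiable. For $r$ near $s$, put $r_B=\max(B\cap[0,r])$. Then $r-r_B=o(|r-s|)$, and hence $\ell(r_B,r)=o(|r-s|)$. By (6.3),
$$U(r)=\bar U(r_B)+o(|r-s|)=U(s)+(r-s)\bar U'(s)+o(|r-s|).$$
So $U$ is differentiable a.e. on $B$ as well.

Finally, (2.4) holds along any path for which $U$ is differentiable a.e. Indeed, at a.e. $s$ the difference quotients of $(u,\eta,p)$ are bounded in $\mathcal A$. They converge weakly\* to some $(u',\eta',p')\in\mathcal A$, because $(\eta',p')$ determines $u'$ by (S1). By (S3) and Lemma 7,
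$$\frac{\langle\sigma(s)|\Delta p\rangle}{r-s}\to\langle\sigma(s)|p'(s)\rangle .$$
Since $\mathrm{Rem}=O(|r-s|^2)$, dividing (3.1) by $r-s$ gives (2.4). ∎

### Proof of Theorem 4

Let $X$ be a BV solution. Then (i) follows from (2.2) and Theorem 3. Moreover (2.2) and (2.4) give
$$\langle\xi,z'\rangle+\langle\sigma|p'\rangle=\mathcal R(z')+\mathcal H(z,p')+\mathcal DN\quad\text{a.e.}\tag{6.4}$$
On $B$, this forces equality in the first inequality of (3.2) and in (3.3), tested with $z'$ and $p'$. That is (ii) with $\lambda=0$.

At a.e. point of $A$ with $(t',z',p')\ne0$, we have $t'=0$, $N>0$ and $\mathcal D<\infty$. There
$$\langle\xi-\theta_z,z'\rangle\le\mathcal R(z'),\qquad(\sigma_D-\theta_p,p')\le\mathcal H(z,p'),\qquad(\theta,y')\le\mathcal DN .$$
By (6.4) all three are equalities. The third gives $\theta=\lambda y'$ with $\lambda=\mathcal D/N$. The first two then give the inclusions in (ii).

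Conversely, assume (i) and (ii). Then (2.4) holds. Where $(t',z',p')\ne0$, condition (ii) gives $\mathcal D\le\lambda\|y'\|_2$ and
$$\langle\xi,z'\rangle+\langle\sigma|p'\rangle=\mathcal R(z')+\mathcal H(z,p')+\lambda\|y'\|_2^2\ge\mathcal M .$$
Where $(t',z',p')=0$, both the left side and $\mathcal M$ vanish. Hence $\mathcal E'\le P-\mathcal M$ a.e. Integrate and apply Theorem 2. ∎

## 7. Two examples

In this section $a$ is the form used in [CLR24]: for $n/2<m<2$,
$$a(z,\zeta)=\iint_{\Omega\times\Omega}\frac{(\nabla z(x)-\nabla z(x'))\cdot(\nabla\zeta(x)-\nabla\zeta(x'))}{|x-x'|^{n+2(m-1)}}\,dx\,dx' .$$
The domain $\Omega$ is the ball of volume one centered at $0$. We take $\Gamma_0=\partial\Omega$, $F=0$, $\rho=0$ and $\kappa=1$.

### Proof of Theorem 5

**The data.** Fix $M\in\mathbb M_D$ with $|M|=1$. Let $T=3/2$ and $w(t,x)=tMx$. Take $u_0=0$, $z_0=1$, $p_0=0$, and
$$\mathbb C(z)e=(1+z)\big(e+b(\operatorname{tr}e)I\big),$$
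where $b>0$ will be chosen last.

Let $K(z)$ be the ball of radius $Y(z)$. Here $Y=Y_*:=\exp(-5)$ on $[0,\frac58]$, $Y=3$ on $[\frac34,1]$, and $Y$ is affine in between. Choose $W>0$ of class $C^2$, equal to $\exp(1/z)$ near $0$, with
$$W'(z)=4z-1\ \text{ on }[\tfrac14,\tfrac34],\qquad W'\ge\tfrac12\ \text{ on }[\tfrac34,1],\qquad W'(1)=\tfrac12 .$$

**The viscous solutions.** Take $u=0$, $z$ constant in space, $e=\mathsf eM$ and $p=(t-\mathsf e)M$. Then (1.1) reduces to
$$\varepsilon\dot z=-\gamma^+,\qquad\varepsilon\dot{\mathsf e}=\varepsilon-\big((1+z)\mathsf e-Y(z)\big)^+,\qquad\gamma:=\tfrac12\mathsf e^2+W'(z)-1.$$
This system preserves $\mathsf e\ge0$ and does not involve $b$.

For $t\le1$ its solution is $z=1$, $\mathsf e=t$. Afterwards, as long as $z\ge\frac34$, we have $\mathsf e=t$ and $\gamma\ge t-1$. So $z$ reaches $\frac34$ at a time $t_\varepsilon\in[1,1+\sqrt\varepsilon]$.

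In the variable $\tau=(t-t_\varepsilon)/\varepsilon$, the solutions converge uniformly on $[0,2]$ to the solution of
$$z'=-\gamma^+,\qquad\mathsf e'=-\omega\mathsf e,\qquad\omega:=\big(1+z-Y(z)/\mathsf e\big)^+\in[0,2],\qquad(z,\mathsf e)(0)=(\tfrac34,1).$$
For this solution $\exp(-4)\le\mathsf e\le1$ on $[0,2]$. Also $z\ge\frac38$, because $\gamma\le4z-\frac32$. Since $\gamma\ge\frac12$ while $z\ge\frac58$, we have $z\le\frac58$ for $\tau\ge\frac14$. Hence
$$\omega\ge\tfrac{11}8-\exp(-1)>1\qquad\text{on }[\tfrac14,2].$$
As long as $\gamma>0$, the ratio $q=\gamma/\mathsf e^2$ satisfies
$$q'=-\omega-(4-2\omega)q\le-\omega,\qquad q(0)=\tfrac32 .$$
So $\gamma$ vanishes at some time $\tau\le\frac74$. From then on $z$ equals a constant $z^+\in[\frac38,\frac12)$, while $\mathsf e$ keeps decreasing. At $\tau=2$ we therefore have
$$\gamma<0,\qquad(1+z^+)\mathsf e>Y_*.\tag{7.1}$$

For small $\varepsilon$, the viscous solution thus satisfies $\gamma<0$ and $(1+z)\mathsf e>Y_*+\varepsilon$ at time $t_\varepsilon+2\varepsilon$. After that time $z$ stays constant, and $\mathsf e$ decreases to $(Y_*+\varepsilon)/(1+z)$ at exponential rate at least $1/\varepsilon$. The limit evolution is therefore
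$$(z,e)=(1,tM)\ \text{ for }t<1,\qquad(z,e)=\Big(z^+,\frac{Y_*M}{1+z^+}\Big)\ \text{ for }t>1.$$
By Theorem 1(b), the limiting BV solution passes through the state in (7.1). By continuity, this proves (a).

**No inviscid transition.** Suppose a plastically inviscid transition joins $X^-$ to $X^+$. It need not be spatially homogeneous. Along it,
$$\mathcal Q'=(\sigma,e')+\tfrac12\int_\Omega z'\,\mathbb C'(z)e:e\le-\langle\sigma|p'\rangle=-\mathcal H(z,p')\le0 .$$
Hence every state of the transition satisfies
$$2\mathcal Q\ge2\mathcal Q(X^+)=\frac{Y_*^2}{1+z^+}.\tag{7.2}$$

At some state of the transition, $\max z=\frac58$. There $z$ belongs to the set
$$\big\{z\in Z:\ z\ge z^+,\ \max z=\tfrac58,\ \Phi(z)\le1+W(1)\big\},$$
because $\mathcal E(X^-)=1+W(1)$. This set is compact in $C(\overline\Omega)$ and does not depend on $b$. Hence there is $\delta_0>0$, independent of $b$, with
$$\int_\Omega\frac1{1+z}\le\frac1{1+z^+}-\delta_0 .$$

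At the same state $|\sigma_D|\le Y_*$. Write $\sigma=\sigma_D+\varpi I$, and let $\bar\varpi$ be the mean of $\varpi$. Equilibrium gives $\nabla\varpi=-\operatorname{div}\sigma_D$. Nečas' inequality $\|\varpi-\bar\varpi\|_2\le C\|\nabla\varpi\|_{H^{-1}}$ then gives $\|\varpi-\bar\varpi\|_2\le CY_*$.

The measure $p$ is trace-free also on $\partial\Omega$, so $u\cdot\nu=0$ there and $\int_\Omega\operatorname{tr}e=0$. This says $\int_\Omega\varpi/(1+z)=0$, which implies $|\bar\varpi|\le CY_*$. Thus, with $C$ depending only on $\Omega$,
$$2\mathcal Q=\int_\Omega\frac{|\sigma_D|^2}{1+z}+\frac n{1+nb}\int_\Omega\frac{\varpi^2}{1+z}\le Y_*^2\Big(\frac1{1+z^+}-\delta_0+\frac Cb\Big).$$
For $b>C/\delta_0$ this contradicts (7.2), proving (b).

Finally, suppose a solution in the sense of [CL16] agreed with our limit for a.e. physical time. By continuity, its restriction to $\{t=1\}$ would be a plastically inviscid transition from $X^-$ to $X^+$. This is impossible by (b). ∎

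### The chain-rule identity can fail

**Proposition 9.** *There is an admissible curve with $\mathcal D\equiv0$ along which $\mathcal E$ is not absolutely continuous.*

*Proof.* Take $w=0$ and $W$ constant on $[\frac12,1]$. The curve will have $t=0$, $u=0$ and $p=0$.

Let $\mathsf c$ be the Cantor function on $[0,1]$. Let $\mathsf c_j$, $j\ge1$, be its usual piecewise affine nondecreasing approximations, and put $\mathsf c_0=0$. Then $|\mathsf c_j-\mathsf c_{j-1}|\le2^{1-j}$. Choose $\phi\in C_c^\infty(\Omega)$ radially nonincreasing and equal to $1$ near $0$, and put $\phi_j(x)=\phi(jx)$. Define
$$\psi(s)=\sum_{j\ge1}\big(\mathsf c_j(s)-\mathsf c_{j-1}(s)\big)\phi_j .$$
These functions have a common compact support and are bounded in every $C^k$. We have $\psi(s)(0)=\mathsf c(s)$. Away from the origin, $\psi(s)=\sum_j\mathsf c_j(s)(\phi_j-\phi_{j+1})$. So $\psi$ is nondecreasing in $s$, and it is AC in $L^1$ by monotone convergence.

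We can write $a(\psi(s),\zeta)=\int_\Omega\mathbf b_s\cdot\nabla\zeta$, where
$$\mathbf b_s(x)=2\,\mathrm{p.v.}\!\int_\Omega\frac{\nabla\psi(s)(x)-\nabla\psi(s)(x')}{|x-x'|^{n+2(m-1)}}\,dx' .$$
The fields $\mathbf b_s$ are bounded in $C^1(\overline\Omega)$, by the smoothness and compact support of $\psi(s)$. Integration by parts gives
$$|a(\psi(s),\zeta)|\le C_3\big(\|\zeta\|_{L^1(\Omega)}+\|\zeta\|_{L^1(\partial\Omega)}\big).\tag{7.3}$$

Let $\psi_0\in Z$ solve
$$a(\psi_0,\zeta)+(\psi_0,\zeta)=\zeta(0)+C_3\int_{\partial\Omega}\zeta\qquad\text{for all }\zeta\in Z.$$
Set $z(s)=\frac34-\vartheta(\psi_0+\psi(s))$. For small $\vartheta>0$ we have $\frac12\le z\le1$, and every $\zeta\ge0$ satisfies
$$a(z,\zeta)\le\vartheta(\|\psi_0\|_\infty+C_3)\int_\Omega\zeta\le\int_\Omega\zeta .$$
Thus $\mathcal D\equiv0$ and the curve is admissible. Its energy is
$$\mathcal E(s)=\text{const}+\vartheta^2\Big(\mathsf c(s)-(\psi_0,\psi(s))+\tfrac12a(\psi(s),\psi(s))\Big).$$
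The last two terms are AC, by (7.3) and the absolute continuity of $\psi$ in $L^1$. The Cantor function is not. ∎

## 8. Existence of viscous solutions

Fix $\varepsilon>0$ and a uniform partition $t_i=ih$ of $[0,T]$. Given $X_{i-1}$, minimize
$$\mathcal E(t_i,u,z,p)+\mathcal R(z-z_{i-1})+\mathcal H(z_{i-1},p-p_{i-1})+\frac\varepsilon{2h}\|y-y_{i-1}\|_2^2$$
over $H^1_{\Gamma_0}\times Z\times L^2$, subject to $0<z\le z_{i-1}$. A minimizer exists by the direct method, and it defines a state $X_i$. Write $\Delta$ for the increment from $i-1$ to $i$. The first-order conditions are
$$\xi_i-\tfrac\varepsilon h\Delta z\in\partial\mathcal R(\Delta z),\qquad(\sigma_i)_D-\tfrac\varepsilon h\Delta p\in\partial_\pi\mathcal H(z_{i-1},\Delta p).\tag{8.1}$$
With (H4), they give $\mathcal D_i\le(\varepsilon/h+C)\|\Delta y\|_2$.

Compare the minimizer with $(u_{i-1},z_{i-1},p_{i-1})$ and use (2.1). This gives
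$$\mathcal I_i+\alpha\|\Delta p\|_1+\frac\varepsilon{2h}\|\Delta y\|_2^2\le\mathcal I_{i-1}+(\rho(t_i),\Delta\eta)+C(1+\|e_{i-1}\|_2)\|\Delta\Lambda\|.$$
After summation by parts, the sum of the last two terms is at most $C(1+\max_i\|e_i\|_2)$. So the states $X_i$ are bounded uniformly in $h$, and the affine interpolants of $y_i$ are bounded in $H^1(0,T;L^2\times L^2)$.

Now apply (3.1) with base state $X_i$ and second state $X_{i-1}$, and use (8.1):
$$\mathcal E_i+\mathcal R(\Delta z)+\mathcal H(z_{i-1},\Delta p)+\frac\varepsilon h\|\Delta y\|_2^2\le\mathcal E_{i-1}+\Pi_i[\Delta\Lambda]+C\big(\|\Delta y\|_2^2+\|\Delta\Lambda\|^2\big).$$
The last terms sum to $o(1)$ as $h\to0$. Moreover
$$\frac\varepsilon h\|\Delta y\|_2^2\ge\frac\varepsilon{2h}\|\Delta y\|_2^2+\frac h{2\varepsilon}\Big(1+\frac{Ch}\varepsilon\Big)^{-2}\mathcal D_i^2 .$$

Along a subsequence, the affine interpolants converge weakly in $H^1(0,T;L^2\times L^2)$. By Lemma 6, the piecewise constant states converge weakly at every time. The displacements converge weakly in $H^1$, and the damage variables converge uniformly on $[0,T]\times\overline\Omega$.

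Sum the discrete inequality and let $h\to0$. On the left use Lemma 6, Fatou's lemma and weak lower semicontinuity. On the right use dominated convergence. The result is (2.3). In particular $\mathcal D\in L^2(0,T)$, so the limit is a path, and hence a viscous solution. ∎

## References

- **[AMV14]** R. Alessi, J.-J. Marigo, S. Vidoli, Gradient damage models coupled with plasticity and nucleation of cohesive cracks, *Arch. Ration. Mech. Anal.* 214 (2014), 575–615.
- **[Br75]** R. E. Bruck, Asymptotic convergence of nonlinear contraction semigroups in Hilbert space, *J. Funct. Anal.* 18 (1975), 15–26.
- **[CL16]** V. Crismale, G. Lazzaroni, Viscous approximation of quasistatic evolutions for a coupled elastoplastic-damage model, *Calc. Var. Partial Differential Equations* 55 (2016), article 17.
- **[CLR23]** V. Crismale, G. Lazzaroni, R. Rossi, Singular limits of a coupled elasto-plastic damage system as viscosity and hardening vanish, *Ann. Mat. Pura Appl.* 202 (2023), 1271–1312.
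- **[CLR24]** V. Crismale, G. Lazzaroni, R. Rossi, On the viscoplastic approximation of a rate-independent coupled elastoplastic damage model, *SIAM J. Math. Anal.* 56 (2024), 7940–7988. Numbering follows arXiv:2311.10186.
- **[CR21]** V. Crismale, R. Rossi, Balanced Viscosity solutions to a rate-independent coupled elasto-plastic damage system, *SIAM J. Math. Anal.* 53 (2021), no. 3; arXiv:1910.03692.
- **[DDM06]** G. Dal Maso, A. DeSimone, M. G. Mora, Quasistatic evolution problems for linearly elastic–perfectly plastic materials, *Arch. Ration. Mech. Anal.* 180 (2006), 237–291.
- **[DDS11]** G. Dal Maso, A. DeSimone, F. Solombrino, Quasistatic evolution for Cam-Clay plasticity: a weak formulation via viscoplastic regularization and time rescaling, *Calc. Var. Partial Differential Equations* 40 (2011), 125–181.
- **[EM06]** M. Efendiev, A. Mielke, On the rate-independent limit of systems with dry friction and small viscosity, *J. Convex Anal.* 13 (2006), 151–167.
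- **[FG12]** G. Francfort, A. Giacomini, Small-strain heterogeneous elastoplasticity revisited, *Comm. Pure Appl. Math.* 65 (2012), 1185–1241.
- **[KT83]** R. Kohn, R. Temam, Dual spaces of stresses and strains, with applications to Hencky plasticity, *Appl. Math. Optim.* 10 (1983), 1–35.
- **[MRS16]** A. Mielke, R. Rossi, G. Savaré, Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems, *J. Eur. Math. Soc.* 18 (2016), 2107–2165.
- **[Te85]** R. Temam, *Mathematical Problems in Plasticity*, Gauthier-Villars, 1985.
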